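\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathcal C}}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\FPdim{\operatorname{FPdim}}
\newcommand\vect{\operatorname{Vec}}
\newcommand\id{\operatorname{id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tr{\operatorname{Tr}}
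\newcommand\Ind{\operatorname{Ind}}
\newcommand\qdim{\operatorname{qdim}}
\newcommand\rk{\operatorname{rk}}

\begin{document}
\title[Tensor categories of dimension $p^2$]{Finite tensor categories of Frobenius-Perron dimension $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify finite tensor categories of Frobenius-Perron dimension $p^2$, where $p$ is a prime number, over an algebraically closed field of characteristic zero. We show that such a category is either a fusion category or equivalent to the category of representations of a Taft algebra. To this end we establish a class equation for integral finite tensor categories that does not require semisimplicity, and we show that every unimodular finite tensor category of odd dimension is pivotal. In particular, every non-semisimple quasi-Hopf algebra of dimension $p^2$ is twist equivalent to a Taft algebra.
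\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a finite tensor category over a field $k$. Following \cite{EO}, the Frobenius-Perron dimension of $\C$ is the number
\begin{equation}\label{fpdim}
\FPdim \C = \sum_{X} \FPdim X \, \FPdim P(X),
\end{equation}
where $X$ runs over the isomorphism classes of simple objects and $P(X)$ is the projective cover of $X$. If $\C$ is the category $\Rep H$ of finite dimensional representations of a quasi-Hopf algebra $H$, then $\FPdim \C = \dim H$. These notions are reviewed in Section \ref{section-prels}.

\medbreak
Throughout the paper $k$ is algebraically closed of characteristic zero and $p$ is a prime number. Our purpose is to determine all finite tensor categories of Frobenius-Perron dimension $p^2$.

Non-semisimple examples come from the Hopf algebras introduced by Taft \cite{taft}. For a primitive $p$th root of unity $\zeta$, the \emph{Taft algebra} $T(\zeta)$ is generated by elements $g$ and $x$ such that
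\begin{equation*}
g^p = 1, \quad x^p = 0, \quad gx = \zeta xg, \quad \Delta(g) = g \otimes g, \quad \Delta(x) = x \otimes 1 + g \otimes x.
\end{equation*}
Completing the work in \cite{masuoka, AS}, Ng proved in \cite{ng} that a Hopf algebra of dimension $p^2$ is a group algebra or a Taft algebra. His proof uses the dual Hopf algebra and the traces of the powers of the antipode, which are not available in the absence of a fiber functor.

For tensor categories of dimension $p^2$ the answer was known under additional assumptions. The fusion categories were determined in \cite[Proposition 8.32]{ENO}. Etingof and Gelaki treated quasi-Hopf algebras of dimension $4$ \cite{EG-two} and categories whose simple objects form a group of order $p$ \cite{EG-liftings}.

Recently Etingof, Gelaki, Nikshych and Ostrik showed that every finite tensor category of prime dimension is semisimple \cite{EGNO-prime}. The same conclusion in dimension $pq$, for distinct primes $p$ and $q$, was obtained by Zhen, Liu and Yu for Hopf algebras \cite{ZLY} and by Etingof and Nikshych in general \cite{EN}. Our main result settles the remaining case of a product of two primes:

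\begin{theorem}\label{main1}
Let $\C$ be a finite tensor category such that $\FPdim \C = p^2$. Then $\C$ is equivalent to one of the following:
\begin{itemize}
\item[(i)] a pointed fusion category $\vect_G^\omega$, where $G$ is a group of order $p^2$ and $\omega$ is a $3$-cocycle on $G$;
\item[(ii)] an Ising fusion category, in which case $p = 2$;
\item[(iii)] the category $\Rep T(\zeta)$, where $\zeta$ is a primitive $p$th root of unity.
\end{itemize}
\end{theorem}

We prove Theorem \ref{main1} in Section \ref{section-p2} (see Subsection \ref{proof-main1}). The point is to show that, if $\C$ is not semisimple, then all its simple objects are invertible. This is deduced from two results that hold in greater generality.

\medbreak
The first one concerns the Grothendieck ring $\Gr(\C)$. Recall that $\C$ is \emph{integral} if all its objects have integer Frobenius-Perron dimension.

\begin{theorem}\label{main2}
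Let $\C$ be an integral finite tensor category and let $N = \FPdim \C$. Then the algebra $\Gr(\C) \otimes k$ has a faithful representation of dimension $N$ in which the trace of every element of $\Gr(\C)$ belongs to $N\ZZ$.
\end{theorem}

Theorem \ref{main2} is a form of the class equation of Kac and Zhu \cite{kac, zhu}. For a Hopf algebra $H$ the representation is the multiplication action of the characters on $H^*$, and the statement is \cite[Lemma 2.1]{ZLY}, which rests on an observation in \cite{KMS}. In Section \ref{section-class} we replace $H^*$ by a twisted trace space of the category of projective objects, and we obtain the divisibility from a reciprocity between two iterated traces (Proposition \ref{reciprocity}). It follows that the ring $\Gr(\C) \otimes \FF_p$ is local when $N$ is a power of $p$ (Corollary \ref{local}).

\medbreak
The second result supplies a character of $\Gr(\C)$ that vanishes on projective objects when $\C$ is not semisimple.

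\begin{theorem}\label{main3}
Let $\C$ be a unimodular finite tensor category such that $\FPdim \C$ is an odd integer. Then $\C$ admits a pivotal structure.
\end{theorem}

This was proved in \cite[Theorem C]{EGNO-prime} under the further assumption that the Drinfeld center of $\C$ has a simple projective object of dimension prime to $\FPdim \C$. As in that paper, we work modulo $2$ in the pivotalization of $\C$. The new step, given in Section \ref{section-pivotal}, is a $2$-adic computation with rotation operators on large tensor powers.

\medbreak
We combine these two theorems with an estimate for the traces of fusion matrices, modeled on \cite[Section 3]{ZLY}, to prove Theorem \ref{main1}. As an application, we show in Section \ref{section-qhopf} that a non-semisimple quasi-Hopf algebra whose dimension is a product of at most two primes is twist equivalent to a Taft algebra (Corollary \ref{two-primes}).

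\section{Preliminaries on finite tensor categories}\label{section-prels}

Our terminology and our conventions on duals are those of \cite{EGNO}. We omit associativity and unit constraints from the notation.

\medbreak
Let $\C$ be a finite tensor category. We denote by $\Irr(\C)$ the set of isomorphism classes of simple objects and by $[V : X]$ the multiplicity of $X \in \Irr(\C)$ as a composition factor of $V$. The class of $V$ in $\Gr(\C)$ is also denoted $V$. Projective objects of $\C$ are the same as injective objects. They are stable under duality and under tensor product with arbitrary objects \cite[Propositions 4.2.12 and 6.1.3]{EGNO}. Since $k$ has characteristic zero, $\Ext^1(\uno, \uno) = 0$ \cite[Theorem 2.17]{EO}.

We write $d = \FPdim: \Gr(\C) \to \mathbb R$. For a nonzero object $V$ we have $d(V) \geq 1$, with equality if and only if $V$ is invertible. For all simple objects $X$, $Y$ and all $n \geq 0$,
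\begin{equation}\label{bounded}
[V^{\otimes n} \otimes X : Y] \leq d(V)^n d(X).
\end{equation}
Thus the operator of left multiplication by $V/d(V)$ has bounded powers. In particular, the complex eigenvalues of left multiplication by $V$ have absolute value at most $d(V)$.

If $\FPdim \C$ is an odd integer, then $\C$ is integral \cite[Proposition 2.1]{EGNO-prime}. An integral category $\C$ is equivalent to $\Rep H$ for a quasi-Hopf algebra $H$, which is unique up to twist equivalence \cite[Proposition 6.1.14]{EGNO}.

\subsection{The regular object}\label{ss-regular}
Suppose that $\C$ is integral and let $N = \FPdim \C$. The \emph{regular object} is the projective generator
$$R = \bigoplus_{X \in \Irr(\C)} P(X)^{\oplus d(X)}.$$
We have $d(R) = N$ and, by \cite[Proposition 6.1.11]{EGNO},
\begin{equation}\label{regular}
V \otimes R \cong R^{\oplus d(V)} \cong R \otimes V, \qquad V \in \C.
\end{equation}
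Hence $R/N$ is a central idempotent of $\Gr(\C) \otimes \QQ$. In addition,
\begin{equation}\label{hom-r}
\dim \Hom(R, V) = d(V) = \dim \Hom(V, R), \qquad V \in \C.
\end{equation}
Indeed, both sides of the first equality are additive on exact sequences and they agree on simple objects. By \eqref{regular}, the space $\Hom(V, R) \cong \Hom(\uno, R \otimes V^*)$ has dimension $d(V) \dim \Hom(\uno, R)$, and the case $V = R$ shows that $\dim \Hom(\uno, R) = 1$. In particular,
\begin{equation}\label{mult-r}
[R : X] = d(P(X)), \qquad X \in \Irr(\C).
\end{equation}

Let $U: \C \to \vect$ be the functor $U(X) = \Hom(R, X)$. The next lemma is well known for quasi-Hopf algebras; we include a short proof.

\begin{lemma}\label{kappa}
There is a natural isomorphism $\kappa_X: X \otimes R \to U(X) \otimes_k R$, $X \in \C$.
\end{lemma}

\begin{proof}
We identify $\C$ with the category of right modules over $\End(R)$. Let $\Phi$ be either of the two functors in the statement. It is exact, so it is given by tensor product with a bimodule $B$ that is projective as a left module. A projective bimodule resolution of $B$ therefore splits on the left, and we obtain
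$$\Ext^i_{\mathrm{bimod}}(B, \Hom_k(X, Y)) \cong \Ext^i(\Phi(X), Y), \qquad i \geq 0,$$
for all right modules $X$, $Y$. The simple bimodules are the spaces $\Hom_k(X, Y)$ with $X$ and $Y$ simple. Since $\Phi(X)$ is always projective, $B$ is a projective bimodule. Its isomorphism class is then determined by the numbers $\dim \Hom(\Phi(X), Y)$, $X, Y \in \Irr(\C)$. For both functors these numbers equal $d(X)d(Y)$.
\end{proof}

\subsection{Unimodular and pivotal categories}\label{ss-pivotal}
The socle of $P(\uno)$ is an invertible object, and $\C$ is called \emph{unimodular} if this object is $\uno$. A \emph{pivotal structure} on $\C$ is an isomorphism of tensor functors $\id_\C \to (-)^{**}$. If $\C$ is unimodular and pivotal, then $P(X)^* \cong P(X^*)$, and hence the socle of $P(X)$ is isomorphic to $X$, for every $X \in \Irr(\C)$. See \cite[Section 6.4]{EGNO}.

A pivotal structure defines a ring homomorphism $\qdim: \Gr(\C) \to k$ \cite[Section 4.7]{EGNO}. The scalar $\qdim V$ is an endomorphism of $\uno$ that factors through $V \otimes V^*$. If $\C$ is not semisimple, then $\uno$ is not projective, and therefore
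\begin{equation}\label{qdim-zero}
\qdim P = 0, \quad \textrm{for every projective object } P.
\end{equation}

\subsection{Categories whose simple objects are invertible}
The main theorem of \cite{EG-liftings} concerns finite dimensional complex quasi-Hopf algebras whose radical is a quasi-Hopf ideal of prime codimension $p$. It says that such an algebra is twist equivalent either to a Hopf algebra or to one of certain explicit quasi-Hopf algebras, of dimension $p$, $p^3$ or $32$. We shall use the following consequence.

\begin{proposition}\label{pointed}
Let $\C$ be a non-semisimple finite tensor category of dimension $p^2$ whose simple objects are invertible. Then $\C \cong \Rep T(\zeta)$, for some primitive $p$th root of unity $\zeta$.
\end{proposition}

\begin{proof}
Let $G = \Irr(\C)$. Then $p^2 = |G| \, d(P(\uno))$ and $d(P(\uno)) > 1$. Since $\Ext^1(\uno, \uno) = 0$, the group $G$ is not trivial, so $|G| = p$. Thus $\C \cong \Rep H$, where $H$ is a quasi-Hopf algebra of dimension $p^2$ whose radical is a quasi-Hopf ideal of codimension $p$.

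We may assume that $k = \mathbb C$. Indeed, $H$ is defined over an algebraically closed subfield of $k$ that embeds in $\mathbb C$, and a twist equivalence with $T(\zeta)$ amounts to a solution of a finite system of polynomial equations. By \cite{EG-liftings}, $H$ is twist equivalent to a Hopf algebra. This Hopf algebra is a Taft algebra by \cite{ng}.
\end{proof}

\section{A class equation for integral tensor categories}\label{section-class}

In this section $\C$ is an integral finite tensor category and $N = \FPdim \C$. We keep the notation of Subsection \ref{ss-regular}.

\subsection{Twisted trace spaces}
Let $V \in \C$, and let $X$, $Y$ run over the projective objects of $\C$. We define $M(V)$ to be the quotient of $\bigoplus_X \Hom(X \otimes V, X)$ by the relations
\begin{equation}\label{rel-m}
[u f] = [f (u \otimes \id_V)], \qquad f: Y \otimes V \to X, \quad u: X \to Y.
\end{equation}
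Similarly, $L(V)$ is the quotient of $\bigoplus_X \Hom(X, V \otimes X)$ by the relations
\begin{equation}\label{rel-l}
[g u] = [(\id_V \otimes u) g], \qquad g: Y \to V \otimes X, \quad u: X \to Y.
\end{equation}
The identity of a projective object is a sum of morphisms that factor through $R$. Hence both spaces are spanned by the summand $X = R$, and they are finite dimensional.

\begin{lemma}\label{action}
The formulas $W \cdot [f] = [\id_W \otimes f]$ and $[g] \cdot W = [g \otimes \id_W]$ make $M(V)$ a left $\Gr(\C)$-module and $L(V)$ a right $\Gr(\C)$-module.
\end{lemma}

\begin{proof}
The formulas respect the relations and they are multiplicative in $W$. It remains to check additivity. Let $0 \to W' \to W \to W'' \to 0$ be an exact sequence and let $f: X \otimes V \to X$, with $X$ projective. Tensoring with $X$ gives an exact sequence of projective objects, with maps $i: W' \otimes X \to W \otimes X$ and $q: W \otimes X \to W'' \otimes X$. It splits, so there are morphisms $a$, $b$ such that $ai = \id$, $qb = \id$ and $ia + bq = \id$. Then, by \eqref{rel-m},
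\begin{align*}
[\id_W \otimes f] & = [a (\id_W \otimes f)(i \otimes \id_V)] + [q (\id_W \otimes f)(b \otimes \id_V)] \\
& = [ai \, (\id_{W'} \otimes f)] + [(\id_{W''} \otimes f)(qb \otimes \id_V)] \\
& = [\id_{W'} \otimes f] + [\id_{W''} \otimes f].
\end{align*}
The proof for $L(V)$ is the same, using \eqref{rel-l}.
\end{proof}

\begin{lemma}\label{faithful}
The algebra $\Gr(\C) \otimes k$ acts faithfully on $M(R)$.
\end{lemma}

\begin{proof}
Let $\iota: \uno \to R$ be a monomorphism. The map $M(R) \to M(\uno)$ given by $[f] \mapsto [f(\id_X \otimes \iota)]$ is $\Gr(\C)$-linear. It is surjective because projective objects are injective. So it is enough to show that $M(\uno)$ is faithful.

Taking the trace of the endomorphism induced by $f: X \to X$ on $\Hom(X, \uno)$ defines a linear form on $M(\uno)$. Suppose that $\sum_{W \in \Irr(\C)} c_W W$ annihilates $M(\uno)$. Applying this element to $[\id_X]$ and then applying the linear form, we get
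$$0 = \sum_W c_W \dim \Hom(W \otimes X, \uno) = \sum_W c_W \dim \Hom(W, X^*),$$
for every projective object $X$. Choosing $X$ so that $X^*$ is the injective hull of a given simple object $W$, we find that $c_W = 0$.
\end{proof}

\subsection{Reciprocity of traces}
The next proposition is an instance of the symmetry of iterated traces of commuting functors, studied in general settings in \cite{BZN, CP}. We give a direct proof, since the category $\C$ has infinite global dimension unless it is semisimple.

\begin{proposition}\label{reciprocity}
The space $M(R)$ has dimension $N$. For every $V \in \C$,
$$\Tr_{M(R)}(V) = \Tr_{L(V)}(R).$$
\end{proposition}

\begin{proof}
Let $H = U(R) = \End(R)$, so that $\dim H = N$, and let $B = U(V \otimes R)$. For a projective object $X$, consider the morphism
$$\gamma_X = (\id_V \otimes \kappa_X) \, \kappa_{V \otimes X}^{-1}: \; U(V \otimes X) \otimes_k R \longrightarrow U(X) \otimes_k (V \otimes R).$$
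It corresponds to a linear map
$$\delta_X: U(V \otimes X) \to U(X) \otimes_k B, \qquad \delta_X(v) = \sum v' \otimes v'',$$
which is natural in $X$. Let also $\mu: H \otimes_k B \to B$ be the composition map $\mu(h \otimes b) = bh$. We shall show that
\begin{equation}\label{two-traces}
\Tr_{M(R)}(V) = \Tr_B(\mu \delta_R), \qquad \Tr_{L(V)}(R) = \Tr_{H \otimes_k B}(\delta_R \mu).
\end{equation}
The right hand sides are equal, so this will prove the trace formula.

\medbreak
We first describe $M(R)$. By means of $\kappa$, a morphism $Y \otimes R \to X$ is the same as a linear map $U(Y) \to U(X)$. Thus $M(R)$ is the quotient of $\bigoplus_X \End_k U(X)$ by the relations $[U(u) \varphi] = [\varphi \, U(u)]$.

For $\xi \in H^*$ define $\varphi_\xi \in \End_k H$ by $\varphi_\xi(h) = \xi(h) \id_R$. A rank one endomorphism $x \mapsto \eta(x) x_0$ of $U(X)$ is the composition of the map $x \mapsto \eta(x) \id_R$ with $U(x_0)$. Hence its class is $[\varphi_\xi]$, where $\xi = \eta \, U(x_0)$. So the map $H^* \to M(R)$, $\xi \mapsto [\varphi_\xi]$, is surjective.

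On the other hand, for $h \in H$ and $\varphi \in \End_k U(X)$ put
$$\langle [\varphi], h \rangle = \Tr_{U(X)}\big(x \mapsto \varphi(x) h\big).$$
This is well defined on $M(R)$, because composition with $h$ on the right commutes with the maps $U(u)$. Moreover $\langle [\varphi_\xi], h \rangle = \xi(h)$. Therefore $M(R) \cong H^*$ and $\dim M(R) = N$.

Under these identifications, $V \cdot [\varphi]$ is the class of the endomorphism
$$v \mapsto \sum (\id_V \otimes \varphi(v')) \, v''$$
of $U(V \otimes X)$. For $\varphi = \varphi_\xi$ this is the endomorphism $v \mapsto \sum \xi(v') v''$ of $B$. If $(h_i)$ and $(\xi_i)$ are dual bases of $H$ and $H^*$, we obtain
$$\Tr_{M(R)}(V) = \sum_i \langle V \cdot [\varphi_{\xi_i}], h_i \rangle = \Tr_B\Big(v \mapsto \sum v'' v'\Big) = \Tr_B(\mu \delta_R).$$

\medbreak
We turn to $L(V)$. Let $\pi: B \to L(V)$ be the map $\pi(b) = [b]$. For $g: X \to V \otimes X$, let $\beta(g) \in B$ be the partial trace over $U(X)$ of the linear map
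$$\delta_X U(g): U(X) \to U(X) \otimes_k B.$$
By the naturality of $\delta$ and the cyclicity of the trace, $\beta$ respects the relations \eqref{rel-l}. So it defines a linear map $\beta: L(V) \to B$.

By \eqref{rel-l} and the naturality of $\kappa$, the element $[g] \cdot R$ is the class of
$$(\id_V \otimes \kappa_X)(g \otimes \id_R)\kappa_X^{-1} = \gamma_X (U(g) \otimes \id_R): \; U(X) \otimes_k R \to U(X) \otimes_k (V \otimes R).$$
In a basis of $U(X)$ this morphism is a square matrix with entries in $B$. By \eqref{rel-l}, its class is the sum of the classes of the diagonal entries, that is, $\pi(\beta(g))$. Hence
$$\Tr_{L(V)}(R) = \Tr_{L(V)}(\pi\beta) = \Tr_B(\beta\pi).$$
Finally, $\beta\pi(b)$ is the partial trace over $H$ of the map $h \mapsto \delta_R(bh)$. Thus $\Tr_B(\beta\pi) = \Tr_{H \otimes_k B}(\delta_R \mu)$. This proves \eqref{two-traces}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
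By Lemma \ref{faithful} and Proposition \ref{reciprocity}, $M(R)$ is a faithful representation of dimension $N$. Let $V \in \C$. Since $R/N$ is an idempotent of $\Gr(\C) \otimes \QQ$,
$$\Tr_{M(R)}(V) = \Tr_{L(V)}(R) = N \dim \big(L(V) \cdot R\big) \in N\ZZ.$$
This proves the theorem. \qed

\subsection{Categories of prime power dimension}
The following consequence of Theorem \ref{main2} is analogous to a theorem of Hanaki on association schemes \cite{hanaki}.

\begin{corollary}\label{local}
Suppose that $N$ is a power of $p$. Then $\Gr(\C) \otimes \FF_p$ is a local ring, whose maximal ideal is the kernel of the reduction of $d$ modulo $p$. In particular, if $\Lambda$ is a $\Gr(\C)$-module that is free of finite rank over $\ZZ$, then
\begin{equation}\label{congruence}
\Tr_\Lambda(x) \equiv d(x) \rk \Lambda \pmod p, \qquad x \in \Gr(\C).
\end{equation}
\end{corollary}

\begin{proof}
Let $\Theta: \Gr(\C) \to N\ZZ$ be the character of $M(R)$. Let $E_1, \dots, E_t$ be the simple modules of $\Gr(\C) \otimes \overline{\QQ}$. By extension of scalars, they give the simple modules over every field containing $\overline{\QQ}$. Since $M(R)$ is faithful, $\Theta = \sum_i m_i \Tr_{E_i}$, for certain positive integers $m_i$.

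Suppose that $\Gr(\C) \otimes \FF_p$ has an idempotent different from $0$ and $1$. It lifts to an idempotent $e \neq 0, 1$ of $\Gr(\C) \otimes \ZZ_p$. Fix an embedding $\overline{\QQ} \to \overline{\QQ}_p$ and extend $\Theta$ linearly. Then $\Theta(e) = \sum_i m_i \rk(e|_{E_i})$ is a positive integer, and so is $\Theta(1-e)$. Both belong to $N\ZZ_p$, so both are multiples of $N$. This is impossible, because their sum is $N$.

Thus the finite ring $\Gr(\C) \otimes \FF_p$ is local, and $d$ affords its unique simple module. We obtain \eqref{congruence} by computing the trace on a composition series of $\Lambda/p\Lambda$.
\end{proof}

\section{Unimodular tensor categories of odd dimension}\label{section-pivotal}

In this section $\C$ is a unimodular finite tensor category and $N = \FPdim \C$ is an odd integer. In particular, $\C$ is integral.

\subsection{The pivotalization}
By \cite[Theorem 3.3]{ENO-radford} there is an isomorphism of tensor functors $\nu: \id_\C \to (-)^{****}$. It makes the double dual functor into an action of the group of order $2$ on $\C$. The \emph{pivotalization} $\tC$ is the corresponding equivariantization; see \cite[Section 5]{EGNO-prime}. Its objects are the pairs $(X, u)$, where $u: X \to X^{**}$ is an isomorphism such that $u^{**}u = \nu_X$. The isomorphisms $u$ form a pivotal structure on $\tC$.

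Let $F: \tC \to \C$ be the forgetful functor and let $\sigma = (\uno, -\id)$. Tensor product with $\sigma$, on either side, replaces $u$ by $-u$. The functor $F$ has an exact two-sided adjoint $\Ind$, and
$$F \Ind X \cong X \oplus X^{**}, \qquad \Ind F Z \cong Z \oplus (\sigma \otimes Z).$$
Hence, for all $Z, Z' \in \tC$,
\begin{equation}\label{hom-split}
\Hom_\C(FZ, FZ') \cong \Hom(Z, Z') \oplus \Hom(\sigma \otimes Z, Z').
\end{equation}

Let $S = \{X \in \Irr(\C): X^{**} \cong X\}$. Each $X \in S$ has exactly two lifts to $\tC$, which we denote $\widetilde X$ and $\sigma \otimes \widetilde X$. The remaining simple objects of $\tC$ are the objects $\Ind X$, $X \notin S$. Both $F$ and $\Ind$ preserve projective objects, and by adjunction $F P(\widetilde X) \cong P(X)$ for all $X \in S$.

The double dual permutes $\Irr(\C) \setminus S$ in orbits of size $2$. Let $S'$ be a set of representatives of these orbits, and put
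\begin{equation}\label{def-y}
Y = \bigoplus_{X \in S} P(\widetilde X)^{\oplus d(X)} \oplus \bigoplus_{X \in S'} \Ind P(X)^{\oplus d(X)}.
\end{equation}
Then $Y$ is a projective object of $\tC$ and $FY \cong R$.

\subsection{Rotation operators}
We use the operators that define the higher Frobenius-Schur indicators \cite{KSZ, NS}; in the non-pivotal case they were considered in \cite{shimizu}. The next lemma plays the role of Osima's theorem that the block idempotents of a finite group are supported on $p$-regular elements \cite{osima}.

\begin{lemma}\label{rotation}
Let $Z \in \tC$. Then $\dim \Hom(\sigma, Z^{\otimes 2^j})$ tends to $0$ in $\ZZ_2$ as $j \to \infty$.
\end{lemma}

\begin{proof}
For $X, W \in \C$ consider the isomorphism
$$t_{X, W}: \Hom(\uno, X \otimes W) \cong \Hom(X^*, W) \cong \Hom(\uno, W \otimes X^{**}).$$
It is natural in $X$ and $W$, and it satisfies
$$t_{X \otimes X', W} = t_{X', W \otimes X^{**}} \; t_{X, X' \otimes W}, \qquad t_{X, \uno}(f) = f^{**}.$$
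Write $Z = (X, u)$ and let $n = 2^j$. Define an automorphism of $\Hom_\C(\uno, X^{\otimes n})$ by
$$E_n(f) = (\id \otimes u^{-1}) \, t_{X, X^{\otimes (n-1)}}(f).$$
The properties of $t$ imply that $E_n^n(f) = (u^{-1})^{\otimes n} f^{**}$. Therefore
$$\Hom(\sigma, Z^{\otimes n}) = \ker(E_n^n + 1).$$

Identify $\C$ with $\Rep H$, for a quasi-Hopf algebra $H$. There is a finitely generated subfield $K \subseteq k$ over which $H$, $X$ and $u$ are defined. Then all the operators $E_n$ are defined over $K$. The algebraic closure of $\QQ$ in $K$ is a number field. So the intersection of $K$ with the field generated by the roots of unity of $2$-power order has a finite degree $2^c$ over $\QQ$.

The roots of $x^n + 1$ are the primitive $2^{j+1}$th roots of unity. For $j \geq c$, it follows that every irreducible factor of $x^n + 1$ in $K[x]$ has degree divisible by $2^{j-c}$. Hence $2^{j-c}$ divides $\dim \ker(E_n^n + 1)$.
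\end{proof}

\subsection{A $2$-adic character}
The classes of the objects $\Ind X$, $X \in \C$, span a two-sided ideal of $\Gr(\tC)$, by the projection formula. Let $A$ be the quotient ring and let $\overline Z \in A$ denote the image of $Z \in \tC$. Then $\overline \sigma = -1$, and the images of the objects $\widetilde X$, $X \in S$, form a $\ZZ$-basis of $A$. The coordinates of $\overline Z$ in this basis are
$$m_X(Z) = [Z : \widetilde X] - [Z : \sigma \otimes \widetilde X], \qquad X \in S.$$

\begin{proposition}\label{character}
There is a ring homomorphism $\chi: \Gr(\tC) \to \ZZ_2$ such that $\chi(\sigma) = -1$ and
\begin{equation}\label{codegree}
\sum_{X \in S} \chi(\widetilde X) \, \chi\big(P(\widetilde X)^*\big) = N.
\end{equation}
\end{proposition}

\begin{proof}
Let $y = \overline Y$, where $Y$ is the object \eqref{def-y}. For $X \in S$ we have $m_X(Z) \equiv [FZ : X]$ modulo $2$. So the class of $\overline Z$ in $A/2A$ depends only on $FZ$. From \eqref{regular} we get
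$$\overline Z y \equiv d(Z) y \equiv y \overline Z \pmod{2A}, \qquad Z \in \tC.$$
Also $\sum_{X \in S} m_X(Y) d(X) \equiv d(Y) = N$ modulo $2$, so that $y \notin 2A$. Thus the image of $y$ in $A/2A$ is a central idempotent that spans a one-dimensional ideal.

It follows that $y^{2^j}$ converges in $A_2 = A \otimes \ZZ_2$ to an idempotent $e$, congruent to $y$ modulo $2$. The direct summands $A_2e$ and $eA_2$ have rank one, so both are equal to $\ZZ_2 e$. Therefore $e$ is central, and there is a ring homomorphism $\chi: A_2 \to \ZZ_2$ such that $xe = \chi(x) e$, for all $x \in A_2$. We also write $\chi$ for the induced homomorphism on $\Gr(\tC)$; it satisfies $\chi(\sigma) = -1$. Since $\chi(y)$ is a unit and $y(1-e) \in 2A_2$,
\begin{equation}\label{limit}
\lim_{j \to \infty} y^{2^j - 1} = \chi(y)^{-1} e.
\end{equation}

For $Z \in \tC$ put
$$\lambda(Z) = \dim \Hom(\uno, Y \otimes Z) - \dim \Hom(\sigma, Y \otimes Z).$$
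This is additive on exact sequences, because $Y$ is projective. It vanishes on induced objects, because $\sigma \otimes \Ind X \cong \Ind X$. So it defines a linear form $\lambda: A_2 \to \ZZ_2$. We compute $\lambda(e)$ in two ways.

By \eqref{regular} and \eqref{hom-r}, $\dim \Hom_\C(\uno, R^{\otimes n}) = N^{n-1}$. Then \eqref{hom-split} gives
$$\lambda(y^{n-1}) = N^{n-1} - 2 \dim \Hom(\sigma, Y^{\otimes n}).$$
Let $n = 2^j$ and $j \to \infty$. Since $N$ is odd, \eqref{limit} and Lemma \ref{rotation} imply that
\begin{equation}\label{lambda-e}
\lambda(e) = \chi(y)/N.
\end{equation}

On the other hand, for $X \in S$ and $Z \in \tC$, duality gives
\begin{align*}
\lambda\big(Z \otimes P(\widetilde X)^*\big) & = \dim \Hom(P(\widetilde X), Y \otimes Z) - \dim \Hom(\sigma \otimes P(\widetilde X), Y \otimes Z) \\
& = m_X(Y \otimes Z).
\end{align*}
By linearity, $\lambda\big(x \, \overline{P(\widetilde X)^*}\big) = m_X(yx)$, for all $x \in A_2$. We take $x = e$, multiply by $\chi(\widetilde X)$ and sum over $X \in S$. The result is
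$$\lambda(e) \sum_{X \in S} \chi(\widetilde X) \, \chi\big(P(\widetilde X)^*\big) = \chi(ye) = \chi(y).$$
Comparing with \eqref{lambda-e} we obtain \eqref{codegree}.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
We argue as in \cite[Lemma 4.3]{EGNO-prime}. The values of $\chi$ generate a number field contained in $\QQ_2$; fix an embedding of this field in $\mathbb C$. For $Z \in \tC$, the number $\chi(Z)$ is an eigenvalue of left multiplication by $Z$, whence $|\chi(Z)| \leq d(Z)$. By \eqref{codegree},
$$N \leq \sum_{X \in S} |\chi(\widetilde X)| \, \big|\chi\big(P(\widetilde X)^*\big)\big| \leq \sum_{X \in \Irr(\C)} d(X) \, d(P(X)) = N.$$
Therefore $S = \Irr(\C)$, and $|\chi(Z)| = d(Z)$ whenever $Z \in \tC$ is simple or indecomposable projective.

For a simple object $Z$ let $\xi(Z) = \chi(Z)/d(Z)$, a complex number of absolute value $1$. By the case of equality in the triangle inequality, $\xi$ is constant on the composition factors of each indecomposable projective object. For the same reason, $\xi(Z'') = \xi(Z)\xi(Z')$ for every composition factor $Z''$ of $Z \otimes Z'$. So the values of $\xi$ form a finite subgroup of $\QQ_2^\times$, and they are $\pm 1$.

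Thus $\xi$ defines a grading $\tC = \tC_+ \oplus \tC_-$ such that $\sigma \in \tC_-$. By \eqref{hom-split}, the restriction of $F$ to $\tC_+$ is fully faithful. Its essential image is therefore closed under direct summands. It contains $FZ$ for every $Z \in \tC$, because $\tC_- = \sigma \otimes \tC_+$. Since every object $X$ of $\C$ is a direct summand of $F \Ind X$, the functor $F: \tC_+ \to \C$ is an equivalence of tensor categories. The category $\tC_+$ is pivotal, and the theorem follows. \qed

\begin{corollary}\label{divisible}
Let $\C$ be a non-semisimple unimodular finite tensor category whose dimension is a power of an odd prime $p$. Then $p$ divides $d(P)$, for every projective object $P$.
\end{corollary}

\begin{proof}
By Theorem \ref{main3}, $\C$ is pivotal. The image $\Lambda$ of $\qdim$ is a nonzero ring, free of finite rank over $\ZZ$. Hence $\Lambda/p\Lambda$ is a nonzero quotient of $\Gr(\C) \otimes \FF_p$, in which $P$ vanishes by \eqref{qdim-zero}. Thus $P$ is not invertible in $\Gr(\C) \otimes \FF_p$, and Corollary \ref{local} applies.
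\end{proof}

\section{Tensor categories of dimension $p^2$}\label{section-p2}

Let $\C$ be a finite tensor category such that $\FPdim \C = p^2$. In the first two subsections we assume that $p$ is odd, so that $\C$ is integral and Corollary \ref{local} applies. In both of them we play the congruence \eqref{congruence} against a bound on the diagonal entries of a fusion matrix, an idea taken from \cite[Lemmas 3.2 and 3.5]{ZLY}.

\subsection{Categories with a nontrivial invertible object}

\begin{proposition}\label{one-all}
Suppose that $\C$ has an invertible object not isomorphic to $\uno$. Then every simple object of $\C$ is invertible.
\end{proposition}

\begin{proof}
Let $G$ be the group of isomorphism classes of invertible objects. It is a $p$-group, since an element $g$ of prime order $\ell \neq p$ would give a nontrivial idempotent $\ell^{-1}\sum_{i=1}^{\ell} g^i$ of $\Gr(\C) \otimes \FF_p$. Suppose that some simple object is not invertible. Then $|G| < p^2$, and therefore $G = \langle g \rangle$ has order $p$.

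We claim that $G$ acts freely on $\Irr(\C)$ by right multiplication. Suppose that $X \otimes g \cong X$. Then $X(g - 1) = 0$, so $X$ is not invertible in $\Gr(\C) \otimes \FF_p$, and $p$ divides $d(X)$. This gives $\FPdim \C \geq 1 + d(X)^2 > p^2$, a contradiction.

Let $r \geq 2$ be the number of orbits. The left $\Gr(\C)$-module $\Lambda = \Gr(\C)/\Gr(\C)(g - 1)$ has a $\ZZ$-basis indexed by the orbits. Let $V$ be a non-invertible simple object of smallest dimension $m = d(V) \geq 2$.

The diagonal entry of the matrix of $V$ at the orbit of $X$ counts the composition factors of $V \otimes X$ that lie in this orbit. These factors have dimension $d(X)$, so the entry is at most $m$. It is $0$ for $X = \uno$. Hence $0 \leq \Tr_\Lambda(V) \leq (r-1)m$. By \eqref{congruence}, the positive integer $rm - \Tr_\Lambda(V)$ is divisible by $p$, whence $rm \geq p$. But then
$$p^2 \geq \sum_{X \in \Irr(\C)} d(X)^2 \geq p\big(1 + (r-1)m^2\big) \geq p(1 + rm) > p^2.$$
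This contradiction proves the proposition.
\end{proof}

\subsection{Existence of a nontrivial invertible object}
The middle part of the next proof is similar in spirit to the argument of Hanaki and Uno on the characters of association schemes of prime order \cite{HU}.

\begin{proposition}\label{exists}
Suppose that $\C$ is not semisimple. Then $\C$ has an invertible object not isomorphic to $\uno$.
\end{proposition}

\begin{proof}
Suppose on the contrary that $\uno$ is the only invertible object. Then $\C$ is unimodular, and it is pivotal by Theorem \ref{main3}. By Corollary \ref{divisible}, the numbers $n_X = d(P(X))/p$ are positive integers, and \eqref{fpdim} becomes
\begin{equation}\label{sum-p}
\sum_{X \in \Irr(\C)} n_X \, d(X) = p.
\end{equation}

Let $r = |\Irr(\C)|$. Since $\Ext^1(\uno, \uno) = 0$, we have $r \geq 2$. Let $e = R/p^2$. By \eqref{regular},
$$\Gr(\C) \otimes \QQ = \QQ e \times B,$$
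where $B$ is an algebra of dimension $r - 1$. Let $W_1, \dots, W_t$ be the composition factors of $B$ as a left module over itself, listed with multiplicities. We shall first show that $t = 1$.

\medbreak
For $x \in \Gr(\C)$ and $1 \leq i \leq t$, put
$$u_i(x) = d(x) \dim W_i - \Tr_{W_i}(x).$$
Each $W_i$ contains a $\Gr(\C)$-stable lattice, so $u_i(x) \in p\ZZ$ by \eqref{congruence}. Let $V$ be a nonzero object. By \eqref{bounded}, $V/d(V)$ acts on $W_i$ with bounded powers. Hence $u_i(V) \geq 0$. If $u_i(V) = 0$, then this operator is unipotent with bounded powers, so it is the identity. That is, $u_i(V) = 0$ if and only if $V$ acts on $W_i$ by the scalar $d(V)$.

Computing the trace of left multiplication by $V$ on $\Gr(\C)$, we find that
\begin{equation}\label{sum-u}
\sum_{i=1}^t u_i(V) = r \, d(V) - \sum_{X \in \Irr(\C)} [V \otimes X : X].
\end{equation}
Suppose that $V \neq \uno$ is simple. Each term in the last sum is at most $d(V)$, and the term $X = \uno$ vanishes. So \eqref{sum-u} is a positive multiple of $p$. If $m$ is the smallest dimension of a simple object different from $\uno$, it follows that
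\begin{equation}\label{lower}
rm \geq p.
\end{equation}
On the other hand, \eqref{sum-p} gives $1 + (r-2)m + d(V) \leq p$. Together with \eqref{lower}, this shows that $d(V) < 2m$, and therefore
$$r \, d(V) \leq 2(r-2)m + 2d(V) < 2p.$$
In view of \eqref{sum-u}, for each simple object $V$ there is at most one index $i$ such that $u_i(V) \neq 0$.

\medbreak
Let $K_i = \{X \in \Irr(\C): u_i(X) = 0\}$. Since $R$ annihilates $W_i$, we have $u_i(R) \neq 0$, and so $K_i \neq \Irr(\C)$. If $V, V' \in K_i$, then $u_i(V \otimes V') = 0$. Hence all composition factors of $V \otimes V'$ belong to $K_i$.

We claim that, if $V \in K_i$ and $V' \in \Irr(\C) \setminus K_i$, then no composition factor of $V \otimes V'$ or of $V' \otimes V$ belongs to $K_i$. Write $R = R' + R''$ in $\Gr(\C)$, where $R'$ is supported on $K_i$ and $R''$ on its complement. The product $VR'$ is supported on $K_i$, and its coefficients do not exceed those of $VR = d(V)R$. So they do not exceed those of $d(V)R'$. Since $VR'$ and $d(V)R'$ have the same Frobenius-Perron dimension, they are equal. Then $VR'' = d(V)R''$ is supported outside $K_i$. The object $V'$ occurs in $R''$ with a positive coefficient, which proves the claim for $V \otimes V'$. The other case is symmetric.

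Suppose that $t \geq 2$. Then $\Irr(\C) = K_1 \cup K_2$, and we may choose $V \in K_1 \setminus K_2$ and $V' \in K_2 \setminus K_1$. By the claim, a composition factor of $V \otimes V'$ belongs neither to $K_1$ nor to $K_2$, which is absurd. Thus $t = 1$, that is, $B$ is a division algebra.

\medbreak
By \eqref{qdim-zero}, $\qdim e = 0$. So $\qdim$ restricts to a unital homomorphism $B \to k$, which must be injective. Using \eqref{qdim-zero} again, we see that the class of a projective object $P$ has zero component in $B$, and hence equals $d(P)e$. By \eqref{mult-r},
$$[P(X) : X] = d(P(X))^2/p^2 = n_X^2, \qquad X \in \Irr(\C).$$

Let $V \neq \uno$ be a simple object of dimension $m$. If $n_V \geq 2$, then \eqref{sum-p} would give $p \geq 1 + rm$, contrary to \eqref{lower}. So $n_V = 1$ and $[P(V) : V] = 1$. However, $P(V)$ is not simple, because $d(V) < p = d(P(V))$. Its top and its socle are both isomorphic to $V$, since $\C$ is unimodular and pivotal. Thus $[P(V) : V] \geq 2$. This contradiction proves the proposition.
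\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{proof-main1}
If $\C$ is semisimple, then it is of type (i) or (ii) by \cite[Proposition 8.32]{ENO}. Suppose that $\C$ is not semisimple. In view of Proposition \ref{pointed}, it is enough to show that every simple object of $\C$ is invertible. For $p$ odd this follows from Propositions \ref{exists} and \ref{one-all}.

Let $p = 2$. Since $\uno$ is not projective and $\Ext^1(\uno, \uno) = 0$, there is a simple object $X \neq \uno$ such that $\Ext^1(\uno, X) \neq 0$. Then $X$ is not injective, hence not projective. So both $P(\uno)$ and $P(X)$ have dimension at least $1 + d(X)$, and
$$4 = \FPdim \C \geq d(P(\uno)) + d(X) \, d(P(X)) \geq (1 + d(X))^2.$$
Therefore $X$ is invertible and $\Irr(\C) = \{\uno, X\}$. This completes the proof. \qed

\begin{remark}
The counting argument in Proposition \ref{one-all} also gives a short proof of \cite[Theorem A]{EGNO-prime} for odd primes. Suppose that $\FPdim \C = p$. By Corollary \ref{local}, the group $G$ of invertible objects has order $1$ or $p$. If $G = 1$, the argument applied to $\Lambda = \Gr(\C)$ gives $p \geq 1 + (r-1)m^2 > rm \geq p$. Hence $|G| = p$ and $\C$ is a pointed fusion category.
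\end{remark}

\begin{remark}
Proposition \ref{exists} does not extend to dimension $p^3$. For an odd prime $p$ and a root of unity $\zeta$ of order $p$, the category $\Rep u_\zeta(\mathfrak{sl}_2)$ has dimension $p^3$ and no nontrivial invertible objects. Corollaries \ref{local} and \ref{divisible} still apply in that dimension, but we do not obtain a classification there.
\end{remark}

\section{Quasi-Hopf algebras}\label{section-qhopf}

Let $H$ be a finite dimensional quasi-Hopf algebra. The category $\Rep H$ has Frobenius-Perron dimension $\dim H$, and it determines $H$ up to twist equivalence. Hence Theorem \ref{main1} gives the following extension of the theorem of Ng.

\begin{corollary}\label{qhopf}
Let $H$ be a non-semisimple quasi-Hopf algebra of dimension $p^2$. Then $H$ is twist equivalent to a Taft algebra. \qed
\end{corollary}

Recall that finite tensor categories of dimension $p$ or $pq$, where $p$ and $q$ are distinct primes, are semisimple \cite[Theorem A]{EGNO-prime}, \cite[Theorem A]{EN}. Together with Theorem \ref{main1} and Corollary \ref{qhopf}, this yields:

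\begin{corollary}\label{two-primes}
Let $n$ be a product of at most two prime numbers, not necessarily distinct. A non-semisimple finite tensor category of Frobenius-Perron dimension $n$ exists if and only if $n = p^2$ for a prime $p$, and then it is equivalent to $\Rep T(\zeta)$ for some $\zeta$. In particular, every non-semisimple quasi-Hopf algebra of dimension $n$ is twist equivalent to a Taft algebra. \qed
\end{corollary}

\end{document}
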